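\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\pt}{p_{\mathrm T}}
\newcommand{\nb}{\bar n}
\newcommand{\AUC}{\mathrm{AUC}}
\newcommand{\PFN}{\mathrm{PFN}}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Latent Dimension and the Safety of Quark/Gluon Jet Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Networks that weight jet constituents by a fixed power $\kappa$ of their momentum, such as the infrared and collinear safe Energy-Flow Network, have been found to separate quark and gluon jets less well than Particle-Flow Networks. We determine this gap analytically, for the best possible network, when emissions are independent and obey Casimir scaling. At high jet momentum, with fixed or running coupling, the smallest error attainable with $\ell$ latent dimensions and arbitrary filters is $\exp[-c\min(\ell,n_*)+o(n_*)]$. Here $c\simeq0.0815$, and $n_*$ is $1.54$ times the mean number of emissions in a quark jet. A Particle-Flow Network is optimal with one latent dimension. At fixed coupling we also obtain the dependence on $\kappa$: a network of fixed size keeps a finite fraction of the optimal exponent only if $|\kappa|$ falls like $1/\ln\pt$. Finally, $2\lceil n_*\rceil-1$ ordinary angularities reproduce the optimal decision exactly, and this number is asymptotically within a factor of two of the minimum.
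\end{abstract}

\maketitle

\section{Introduction}

Jet taggers at the Large Hadron Collider (LHC) are usually trained on simulation, so it matters which features of a jet they rely on. A common way to find out is to constrain the architecture and measure the loss in performance. Such a measurement mixes what the constraint forbids with what the training fails to find. Separating the two requires knowing the performance of the best network that obeys the constraint.

For quark/gluon classification, Romero \textit{et al.}~\cite{Romero} compared Particle-Flow Networks (PFNs) with infrared and collinear (IRC) safe Energy-Flow Networks (EFNs)~\cite{EFN}. At hadron level they found a gap in the area under the ROC curve (AUC), growing from $0.014$ to $0.021$ with jet $\pt$. They attributed it to IRC-unsafe information, narrowed it by lowering the energy weighting exponent to $\frac14\le\kappa\le\frac12$, and recovered at least $99\%$ of the PFN performance with $205$ high-level observables. Later work closed the gap using IRC-safe subjets as inputs~\cite{JFN}, showed that EFNs can be very sensitive to hadronization~\cite{Lip}, and found that their performance is driven by the effective latent dimension~\cite{Moments}. These findings are all empirical.

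Analytic results concern particular observables. At leading logarithmic accuracy one additive observable obeys Casimir scaling~\cite{ECF}, and corrections are known for generalized angularities~\cite{Gen}. Counting primary emissions is optimal at that accuracy~\cite{Frye}, and the likelihood ratio has been extended to single logarithms~\cite{Lund}. The result closest to ours is that of Larkoski and Metodiev~\cite{LM}, who showed that $1-\AUC\ge\frac12(C_F/C_A)^n$ when $n$ strongly ordered emissions are resolved. It does not say how many emissions a learned filter can resolve. Lower bounds on the latent dimension of set networks~\cite{Wagstaff,Syed}, and on the number of linear measurements needed to estimate sparsity~\cite{Agarwal}, are worst-case statements and do not bound a classification error.

Here we bound all energy-weighted networks at once, within the independent-emission model of a jet. We make no assumption on the filters or the back-end, and we do not assume that one emission dominates each sum. The bound is attained asymptotically, including its constant. It gives the gap as a function of latent dimension, $\kappa$ and $\pt$, and fixes the number of observables needed to close it. We report no simulations; our numerical values are evaluations of closed formulas.

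Section~\ref{sec:strategy} describes the networks and the strategy, and Section~\ref{sec:model} the jet model. Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:conclusions} concludes. Proofs are in the Appendices.

\section{Strategy and Methods}
\label{sec:strategy}

We compare each network with a simple reference, a counter that stops after $k$ emissions. The first step shows that a network with $\ell$ latent dimensions cannot do much better than a counter with $k\approx\ell$. The second step builds a network that does as well as the counter with $k=\ell$.

The first step rests on the following idea. Among the vectors that the emissions contribute to the latent space, about $\ell$ can be chosen as a basis in which all the others have bounded coordinates. The momenta of these few emissions fluctuate, and the fluctuations hide the sum of the much smaller vectors. The basis is found by volume-increasing exchanges, as for barycentric spanners~\cite{Spanner}. The information in the search is accounted for as for Poisson stopping sets~\cite{Zuyev}.

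Below, constituent $i$ has momentum fraction $z_i$, direction $\hat n_i$ and angle $\theta_i$ to the jet axis. The jet radius is $R$.

\subsection{Particle-Flow Networks}

A PFN computes $F\big(\sum_i\Phi(z_i,\hat n_i)\big)$. The filter $\Phi$ takes values in $\mathbb R^\ell$, and $\ell$ is the latent dimension. With $\ell=1$ and $\Phi=1$ the network measures the multiplicity.

\subsection{Energy-Flow Networks}

An EFN computes $F\big(\sum_i z_i\Phi(\hat n_i)\big)$. The linear weight makes it IRC safe when $F$ and $\Phi$ are continuous. Moment EFNs~\cite{Moments} have this form, with $\ell$ equal to their effective latent dimension.

\subsection{IRC-unsafe Energy-Flow Networks}

The EFN$[\kappa]$ of Ref.~\cite{Romero} computes $F(\bm X)$, where
\begin{equation}
\bm X=\sum_i z_i^{\kappa}\,\Phi(\hat n_i)\in\mathbb R^\ell .
\label{eq:X}
\end{equation}
We allow any $\kappa\ne0$, including the EFN at $\kappa=1$. The functions $\Phi$ and $F$ need only be measurable.

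\subsection{High-level Observables}

The generalized angularities~\cite{Gen} are
\begin{equation}
\lambda[\kappa,\beta]=\sum_i z_i^\kappa(\theta_i/R)^\beta .
\end{equation}
Any classifier built from $\ell$ of them with a common $\kappa$ is an EFN$[\kappa]$. Non-additive observables, such as $N$-subjettiness or general energy-flow polynomials, are not covered by our bounds.

\section{Jet Model and Performance Measures}
\label{sec:model}

A jet consists of a hard core with $z=1$ on the axis, together with emissions. Recoil is neglected. An emission is described by $u=\ln(1/z)$ and a label $m$. The label holds its direction and, optionally, a fragmentation pattern, which is a finite list of relative fractions $\zeta_h$ and directions $\hat n_h$. The emission contributes
\begin{equation}
\bm x=z^\kappa\bm V(m),\qquad \bm V(m)=\sum_h\zeta_h^\kappa\,\Phi(\hat n_h)
\end{equation}
to $\bm X$. The core contributes a constant, which we drop.

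The emissions form a Poisson process with intensity $t\,\omega(u,m)\,du\,dm$. For quarks $t=1$, and for gluons $t=r=C_A/C_F=9/4$. The quark mean $\nb=\int\omega\,du\,dm$ is finite. For each $m$, we assume that $\omega$ is positive on a bounded interval of $u$, vanishes outside it, and obeys $|\partial_u\ln\omega|\le b$ on it.\footnote{For $\kappa=1$, a fixed calorimeter grid amounts to a piecewise constant filter, and is therefore included. Normalizing the total momentum to one is also included, at the cost of replacing $\ell$ by $\ell+1$.}

Besides $b$ and $\nb$, the bound involves only
\begin{equation}
S(\Delta)=\int dm\,\sup_{u_0}\int_{u_0}^{u_0+\Delta}\omega(u,m)\,du .
\end{equation}
This is the largest mean number of emissions in a band of width $\Delta$ in $\ln z$, whose position may vary with $m$. It is nondecreasing and subadditive. Fragmentation that does not depend on $z$ leaves $b$ and $S$ unchanged.

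We use two benchmarks, in which each emission is one constituent. The emissions fill the Lund triangle $z\le1$, $\theta\le R$, $k_t=z\theta\pt>k_0$, with $dm=d\ln\theta\,d\phi/2\pi$ and $\omega=2C_F\alpha_s/\pi$. Let $L=\ln(\pt R/k_0)$.
\begin{itemize}
\item \textit{Fixed coupling.} Here $\omega=a$ is constant, $b=0$, and
\begin{equation}
\nb=\tfrac12aL^2,\qquad S(\Delta)\le aL\Delta .
\label{eq:fixed}
\end{equation}
\item \textit{One-loop running coupling.} Here $\omega=a_1/(y+y_0)$, with $y=\ln(k_t/k_0)$, $y_0=\ln(k_0/\Lambda)>0$ and $a_1$ constant. Then $b=1/y_0$, and
\begin{equation}
\nb\sim a_1L\ln L,\quad S(\Delta)\le a_1L\ln(1+\Delta/y_0).
\label{eq:running}
\end{equation}
\end{itemize}

Let $\epsilon_q$ and $\epsilon_g$ be the probabilities of mistagging a quark and a gluon. The \textit{error exponent} of a measurement is
\begin{equation}
E=-\ln\min(\epsilon_q+\epsilon_g),
\end{equation}
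where the minimum is over decision rules. We write $E(\ell,\kappa)$ and $\AUC(\ell,\kappa)$ for the suprema over all networks of the form~(\ref{eq:X}).

The \textit{counter} $\cC_k$ observes a Poisson process of rate $t$ on $[0,\nb]$. It stops at the $k$th point or at the end of the interval, whichever comes first. We also define
\begin{align}
\chi&=\frac{\ln r}{r-1}\simeq0.649,\qquad n_*=\frac{\nb}{\chi},\nonumber\\
c&=\chi-1-\ln\chi\simeq0.0815 .
\end{align}

\section{Results and Discussion}
\label{sec:results}

We begin with the PFN. A jet with $N$ emissions has likelihood ratio $r^Ne^{-(r-1)\nb}=r^{N-n_*}$, as is well known~\cite{Frye,Lund}. In the benchmarks a PFN with $\ell=1$ is therefore optimal, and it calls the jet a gluon when $N\ge n_*$. Appendix~\ref{app:cor} shows that
\begin{equation}
E_\PFN=c\,n_*+O\big(\ln(2+n_*)\big).
\label{eq:PFN}
\end{equation}

Our main result limits every energy-weighted network. It holds at any jet momentum, for the general model of Section~\ref{sec:model}.

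\begin{theorem}
\label{thm:upper}
Let $\kappa\ne0$ and $\rho=S(1/|\kappa|)$. Choose any integer $s\ge1$, any $T>1$ and any $0<\delta\le1$, and set
\begin{align}
k&=s\Big(\ell+\Big\lfloor\frac{\ell\ln\ell}{2\ln T}\Big\rfloor\Big),\nonumber\\
\Delta&=\max\Big\{0,\;\ln\frac{8T(1+2r\rho)}{s\delta^2}\Big\},\nonumber\\
K&=s\ell\delta\,(2+b/|\kappa|)+3r\rho+rS(\Delta/|\kappa|).
\label{eq:K}
\end{align}
For every filter $\Phi$ and every rule based on $\bm X$, there is a randomized rule based on $\cC_k$ whose two mistag rates are each at most $e^K$ times as large. Moreover,
\begin{align}
E(\ell,\kappa)&\le E(\cC_k)+K,\\
1-\AUC(\ell,\kappa)&\ge e^{-2K}\,[1-\AUC(\cC_k)] .
\end{align}
\end{theorem}

Conversely, each latent dimension can count one emission.

\begin{theorem}
\label{thm:lower}
In both benchmarks, for every $\kappa\ne0$,
\begin{align}
E(\ell,\kappa)&\ge E(\cC_\ell)\ge c\min(\ell,n_*),\\
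\AUC(\ell,\kappa)&\ge\AUC(\cC_\ell).
\end{align}
If $\ell\ge n_*$, then $E(\ell,\kappa)=E_\PFN$.
\end{theorem}

The two theorems meet at high momentum.

\begin{corollary}[Latent dimension]
\label{cor:sharp}
Fix $\kappa\neq0$. In both benchmarks, as $L\to\infty$,
\begin{equation}
\frac{E(\ell,\kappa)}{E_\PFN}=\min\Big(\frac{\ell}{n_*},\,1\Big)+o(1),
\label{eq:sharp}
\end{equation}
uniformly in $\ell$.
\end{corollary}

Each latent dimension thus adds $c$ to the exponent, until the gap closes at $\ell=n_*$. The required dimension grows like $L^2$ at fixed coupling and like $L\ln L$ with running coupling. A network of fixed size falls ever further behind the PFN as $\pt$ rises, however well it is trained.

This gap does not signal IRC-unsafe information. In the benchmarks, $N$ is the leading-logarithmic form of the soft drop multiplicity, which is IRC safe~\cite{Frye}. The gap comes from combining a sum over constituents with a power-law weight. Nonlinear preprocessing, such as the subjet clustering of Ref.~\cite{JFN}, is not subject to the bound.

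We next let $\kappa$ vary with the jet momentum.

\begin{corollary}[Energy weighting]
\label{cor:kappa}
At fixed coupling, for all $a$, $L$, $\ell$ and $\kappa\ne0$,
\begin{align}
E(\ell,\kappa)&\ge C_1\min\Big(\nb,\;\ell+\frac{\nb}{|\kappa|L}\Big),\\
E(\ell,\kappa)&\le C_2\min\Big(\nb,\;\ell+\frac{\nb\ln2\ell}{|\kappa|L}\Big),
\end{align}
where $C_1,C_2>0$ depend only on $r$.
\end{corollary}

Lowering $|\kappa|$ and adding latent dimensions are therefore two ways of recovering the same information. For fixed $\ell$ and $a$, a finite fraction of $E_\PFN$ survives as $L\to\infty$ if and only if $|\kappa|=O(1/L)$. The critical exponent is not a constant, but falls with $\pt$.

The theorems also give the best AUC exactly in the double-logarithmic limit.

\begin{corollary}[Double-logarithmic limit]
\label{cor:DL}
At fixed coupling, let $a\to0$ and $L\to\infty$ with $\nb$, $\ell$ and $\kappa$ fixed. Then $\AUC(\ell,\kappa)\to\AUC(\cC_\ell)$, and
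\begin{equation}
\AUC(\cC_\ell)\le\sum_{j=\ell}^{2\ell-1}\binom{2\ell-1}{j}\frac{r^j}{(1+r)^{2\ell-1}},
\label{eq:AUC}
\end{equation}
with equality in the limit $\nb\to\infty$.
\end{corollary}

For $\ell=1,2,3,4$ the right side is $0.692$, $0.774$, $0.827$ and $0.864$. The first value is Casimir scaling, which no filter can evade in this limit.

We now turn to high-level observables. With $\vartheta_i=\theta_i/R$, the Cauchy--Binet formula gives the classical moment identity
\begin{multline}
\det\big(\lambda[\kappa,j+j'-1]\big)_{j,j'=1}^{k}\\
=\sum_{|I|=k}\ \prod_{i\in I}z_i^\kappa\vartheta_i
\prod_{\substack{i,i'\in I\\ i<i'}}(\vartheta_i-\vartheta_{i'})^2 ,
\end{multline}
where $I$ runs over sets of emissions. In the benchmarks, the determinant is almost surely positive if $N\ge k$, and it vanishes otherwise. Energy correlation functions count particles in the same way~\cite{ECF}.

Taking $\kappa=1$ and $k=\lceil n_*\rceil$, we see that $2\lceil n_*\rceil-1$ IRC-safe angularities reproduce the optimal PFN decision on almost every jet. By Corollary~\ref{cor:sharp}, any set of additive observables with a common fixed $\kappa\ne0$ that does so has at least $(1-o(1))\,n_*$ members.

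The same angularities determine $\min(N,k)$, which orders a pair of jets as $N$ does unless both have $N\ge k$. The loss in AUC is therefore at most $\frac12P_q(N\ge k)P_g(N\ge k)$. For $\nb=2.2$, the quark benchmark of Ref.~\cite{Frye}, $15$ angularities come within $2\times10^{-4}$ of the optimal AUC.

For linear classifiers the dependence on $\kappa$ is exact at every momentum. Define the Fisher ratio of an observable as the squared difference of its two class means, divided by the sum of its two variances.

\begin{proposition}
\label{prop:linear}
At fixed coupling, the largest Fisher ratio of a linear function of $\bm X$, over all $\ell$ and $\Phi$, is the fraction
\begin{equation}
\frac{8\ln\cosh(\kappa L/2)}{(\kappa L)^2}
\label{eq:linear}
\end{equation}
of the Fisher ratio of the multiplicity. It is attained by the filter $\Phi=[1+(k_0/\pt\theta)^\kappa]^{-1}$.
\end{proposition}

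Table~\ref{tab:linear} evaluates this fraction. The loss grows with $\pt$, and most of it is removed at $\kappa=\frac14$. For $\kappa>0$ the best filter is nearly flat at large angles, which corresponds to a small $\beta$. These trends agree with those seen in Ref.~\cite{Romero}, and with the preference for small $\kappa$ in the weighted multiplicities of Ref.~\cite{Frye}.

\begin{table}
\caption{\label{tab:linear}The fraction in Eq.~(\ref{eq:linear}), for $R=0.4$ and $k_0=1$~GeV.}
\begin{ruledtabular}
\begin{tabular}{rccc}
Jet $\pt$ & $\kappa=1$ & $\kappa=\frac12$ & $\kappa=\frac14$\\ \hline
200 GeV & 0.63 & 0.85 & 0.95\\
500 GeV & 0.56 & 0.80 & 0.93\\
1000 GeV & 0.51 & 0.76 & 0.92\\
\end{tabular}
\end{ruledtabular}
\end{table}

These results do not predict the hadron-level AUC values of Ref.~\cite{Romero}. The model omits recoil, flavor changes and color reconnection, and we have not estimated $b$ and $S$ for realistic hadronization. The benchmarks also favor $\kappa\to0$, whereas the simulation has an optimum at small positive $\kappa$. At LHC momenta, where $\nb$ is a few, $K$ is too large for Theorem~\ref{thm:upper} to be numerically restrictive. There, Theorem~\ref{thm:lower} shows that a few latent dimensions suffice, in line with the absence of a parton-level gap in Ref.~\cite{Romero}. Its filters have a large dynamic range, however, and we do not claim that training finds them.

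\section{Conclusions}
\label{sec:conclusions}

For independent emissions with Casimir scaling, we have determined how well an energy-weighted network can separate quark and gluon jets. The optimal error exponent is asymptotically $c\min(\ell,n_*)$, with fixed or running coupling. An EFN needs one latent dimension for each of $n_*$ emissions to match a PFN, which needs one in total. At fixed coupling, lowering the energy weighting exponent substitutes for latent dimensions, and a network of fixed size needs $|\kappa|\lesssim1/\ln\pt$ to keep a finite fraction of the optimal exponent.

A gap between a PFN and an EFN is therefore not by itself evidence of IRC-unsafe information. In this model the gap is closed exactly by an explicit set of IRC-safe angularities of nearly minimal size. It remains open whether the factor $\ln2\ell$ in Corollary~\ref{cor:kappa} can be removed, and whether a similar bound holds when the latent coordinates use different values of $\kappa$.

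\appendix

\section{Proof of Theorem~\ref{thm:upper}}

Fix $\Phi$. We use three standard properties of Poisson processes~\cite{LP}: disjoint regions are independent, points can be marked independently, and a process on a line starts afresh after its first point. The mass of a region means its mean number of emissions at $t=1$.

\subsection{Cells}

For each $m$, cut the support of $\omega(\cdot,m)$ into cells of length $\delta/|\kappa|$ and one shorter remainder. The remainders have total mass at most $S(\delta/|\kappa|)\le\rho$.

For an emission in a cell, write $\bm x=\xi\bm v$. Here $\bm v$ is the value of $z^\kappa\bm V(m)$ at the end of the cell where $z^\kappa$ is largest, so that $e^{-\delta}\le\xi\le1$. The \textit{site} of the emission consists of $m$, its cell, and an auxiliary uniform number in $[0,1]$. The site determines $\bm v$. The occupied sites form a Poisson process with some intensity $t\mu$, where $\mu$ has total mass at most $\nb$.

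Given the sites, the variables $\xi$ are independent. Their laws do not depend on $t$, which cancels on normalizing within a cell. Each has a density proportional to $\omega/\xi$, which varies by a factor of at most $e^{\delta(1+b/|\kappa|)}$. On $[e^{-\delta},1]$ the density is therefore at least
\begin{equation}
e^{-\delta(1+b/|\kappa|)}/w,\qquad w=1-e^{-\delta}\ge\delta/2 .
\label{eq:density}
\end{equation}

\subsection{Searches}

We reveal sites by a sequence of searches. Let $U$ be the set of unexplored sites, initially all of them. A search is specified by a set $A\subset U$ and a priority function on $A$. Both may depend on earlier outcomes.

Order $A$ by decreasing priority, breaking ties with the auxiliary number. Let $\tau$ be the mass of the part of $A$ that precedes a given site. Then $\tau$ maps $\mu$ on $A$ to Lebesgue measure on $[0,\mu(A)]$. The search returns the occupied site with the smallest $\tau$, and removes from $U$ all sites of $A$ up to that value of $\tau$. If no site of $A$ is occupied, it removes all of $A$.

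After a successful search, no site left in $A\cap U$ has higher priority than the one returned. By induction on the searches, given their outcomes, the occupied sites in $U$ form a Poisson process with intensity $t\mu$ on $U$.

The outcomes can be simulated, without knowing $t$, from a Poisson process of rate $t$ on $[0,\nb]$. For each search, read the process onward from the current position, for a length $\mu(A)$ or until a point appears. If a point appears after a length $\tau$, draw a site from $\mu$ on $A$ conditioned on that value of $\tau$. The length read equals the mass removed from $U$, so the total never exceeds $\nb$.

\subsection{Bases}

We perform $s$ rounds, each in two stages.

\textit{Greedy stage.} For $i=1,\dots,\ell$, let $W_{i-1}$ be the span of the vectors $\bm v$ already found in this round, with $W_0=\{0\}$. Search the sites of $U$ with $\bm v\notin W_{i-1}$, using the distance from $\bm v$ to $W_{i-1}$ as the priority. Stop early if a search finds nothing.

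Suppose $d\le\ell$ vectors are found, at distances $d_1,\dots,d_d$, and let $\bm e_1,\dots,\bm e_d$ be their Gram--Schmidt basis. Each of these vectors, and the vector of each site left in $U$, lies in $W_d$ and satisfies
\begin{equation}
|\bm v\cdot\bm e_i|\le\operatorname{dist}(\bm v,W_{i-1})\le d_i
\qquad(1\le i\le d).
\end{equation}
Divide the $i$th coordinate by $d_i$ and apply Hadamard's inequality. Any $d$ such vectors then span a volume of at most $\ell^{\ell/2}\prod_id_i$. The $d$ vectors found form a basis of $W_d$ with volume $\prod_id_i$.

\textit{Exchange stage.} Search the sites of $U$ whose vector has a coefficient of modulus greater than $T$ in the current basis, with constant priority. If one is found, substitute it for the corresponding basis vector and repeat. Stop when a search finds nothing.

Each exchange multiplies the volume by more than $T$. There are thus at most $\nu=\lfloor\ell\ln\ell/(2\ln T)\rfloor$ exchanges, and after $\nu$ of them the set to be searched is empty.

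Let $D$ be the record of all $s$ rounds. At most $k=s(\ell+\nu)$ sites are found, and no nonempty set is searched after the $k$th. Hence $D$ can be simulated from $\cC_k$.

The final bases of the $s$ rounds consist of distinct emissions, which we call \textit{pivots}. There are at most $s\ell$ of them. Let $W$ be the intersection of the spans of the $s$ bases. For $\bm x\in W$, let $\|\bm x\|$ be the largest modulus of a coefficient of $\bm x$ in any of them. Call an emission \textit{hidden} if its site lies in the final set $U$. Since $U$ only shrinks and $\xi\le1$, every hidden emission has $\bm x\in W$ and $\|\bm x\|\le T$.

\subsection{The hidden emissions}

Condition on $D$, and set
\begin{equation}
h=s\delta^2/8,\qquad h_0=h/(1+2r\rho).
\end{equation}
For fixed $m$ with $\bm V(m)\in W$, we have $\|\bm x\|=e^{-\kappa u}\|\bm V(m)\|$. For any $\alpha>0$ and $\Delta'\ge0$, the condition $\alpha<\|\bm x\|\le\alpha e^{\Delta'}$ therefore confines $u$ to an interval of length $\Delta'/|\kappa|$. The hidden emissions that satisfy it have mass at most $S(\Delta'/|\kappa|)$. Consider three events.
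\begin{enumerate}
\item[(i)] No emission lies in a remainder. This has probability at least $e^{-r\rho}$.
\item[(ii)] No hidden emission has $\|\bm x\|>h_0$. Since $\Delta=\max\{0,\ln(T/h_0)\}$, this has probability at least $e^{-rS(\Delta/|\kappa|)}$.
\item[(iii)] The hidden emissions with $\|\bm x\|\le h_0$ have $\sum\|\bm x\|\le h$. The mean of this sum is at most $r\rho h_0\sum_{j\ge0}e^{-j}\le2r\rho h_0$. By Markov's inequality, the event has probability at least $(1+2r\rho)^{-1}\ge e^{-2r\rho}$.
\end{enumerate}
These bounds hold for both $t=1$ and $t=r$. The events concern disjoint regions, so all three occur with probability at least
\begin{equation}
\exp[-3r\rho-rS(\Delta/|\kappa|)].
\label{eq:good}
\end{equation}

\subsection{A component common to quarks and gluons}

On these events, the sum $\bm H$ of the contributions not found by the searches has $\|\bm H\|\le h$. Expand $\bm H/s$ in each of the $s$ bases, and add the expansions. This gives
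\begin{equation}
\bm X=\sum_{\text{pivots}}(\xi_j+\eta_j)\,\bm v_j+\sum_{\text{other found}}\xi_j\bm v_j ,
\label{eq:shift}
\end{equation}
with $|\eta_j|\le h/s=\delta^2/8$. Given $D$, the shifts $\eta_j$ depend only on $\bm H$, and are independent of the $\xi_j$ of the emissions found.

The interval $J=[e^{-\delta}+\delta^2/8,\;1-\delta^2/8]$ has length $w-\delta^2/4\ge w(1-\delta/2)\ge we^{-\delta}$. By Eq.~(\ref{eq:density}), for every allowed shift, the law of $\xi_j+\eta_j$ is at least $e^{-\delta(2+b/|\kappa|)}$ times the uniform law on $J$.

Let $Q_D$ be the law of the right side of Eq.~(\ref{eq:shift}) when the $\xi_j+\eta_j$ of the pivots are replaced by independent uniform variables on $J$. It depends on neither $t$ nor $\bm H$. Multiplying the factors for at most $s\ell$ pivots by Eq.~(\ref{eq:good}), we obtain
\begin{equation}
P_t(\bm X\in B\mid D)\ge e^{-K}Q_D(B)
\label{eq:minor}
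\end{equation}
for every measurable set $B$, and for both $t=1$ and $t=r$.

Now take any rule based on $\bm X$. From $\cC_k$, simulate $D$, draw a vector from $Q_D$, and apply the rule to that vector. By Eq.~(\ref{eq:minor}), each mistag rate of the new rule is at most $e^K$ times the original one. This also gives the bound on $E$.

Finally, $1-\AUC$ is the error made in identifying the gluon in a randomly ordered quark--gluon pair by comparing scores. The likelihood ratio is the optimal score for this task. Applying Eq.~(\ref{eq:minor}) to each of the two independent jets gives the factor $e^{-2K}$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Performance of the counter}

Let $G(n)$ be the error exponent for a Poisson count of mean $n$ against one of mean $rn$. It is nondecreasing, since a count can be thinned. We claim that
\begin{equation}
\frac{cn}{\chi}\le G(n)\le cj+1+\tfrac12\ln j,\qquad j=\lceil n/\chi\rceil .
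\label{eq:G}
\end{equation}
Write $P_n(N)$ for the Poisson probabilities, so that $e^{-G(n)}=\sum_N\min(P_n,P_{rn})$.

For the lower bound, use $\min(P_n,P_{rn})\le P_n^{1-\alpha}P_{rn}^{\alpha}$, where $\alpha\in(0,1)$ solves $r^\alpha=1/\chi$. The sum over $N$ is $\exp[-n(1-\alpha+\alpha r-r^\alpha)]=e^{-cn/\chi}$. For the upper bound, use $G(n)\le G(\chi j)$ and keep only the term $N=j$. There the two probabilities coincide, and $j!\le e\sqrt j\,(j/e)^j$ gives $P_{\chi j}(j)\ge e^{-cj}/(e\sqrt j)$.

If the counter stops at position $\tau$ after seeing $N'$ points, its likelihood ratio is $r^{N'}e^{-(r-1)\tau}$. For $k\ge n_*$, this is at least one exactly when the whole interval holds at least $n_*$ points. For $k<n_*$, it is at least one exactly when $[0,\chi k]$ holds at least $k$ points. In each case this is the optimal rule for the count in that interval, so
\begin{equation}
E(\cC_k)=G\big(\min(\chi k,\nb)\big),\qquad E_\PFN=G(\nb).
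\label{eq:counter}
\end{equation}

\subsection{A network that imitates the counter}

The filter below uses Vandermonde vectors, a standard device for sparse signals. Divide the jet into annuli $j=1,\dots,J$ of equal mass $\nb/J$. On annulus $j$ set
\begin{equation}
\Phi=M^{-j}\,(1,j,j^2,\dots,j^{\ell-1}).
\end{equation}
Let $0<z_-\le z_+$ bound $z^\kappa$ on the Lund triangle, and take $M>2J^\ell z_+/z_-$. Two emissions share an annulus with probability at most $(r\nb)^2/(2J)$. Among the remaining jets, we claim that $\bm X$ determines the list of the first $\ell$ occupied annuli, or of all of them if there are fewer.

Suppose two such jets have lists that agree in $j_1,\dots,j_{i-1}$, with $i\le\ell$, and then differ. Label the jets so that the first has next entry $j$, while the second has a larger entry or none. The polynomial
\begin{equation}
\Pi(j')=\prod_{i'<i}\frac{j'-j_{i'}}{j-j_{i'}}
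\end{equation}
has degree less than $\ell$. Hence $\sum z^\kappa M^{-j'}\Pi(j')$, summed over emissions in their annuli $j'$, is a linear function of $\bm X$. We have $\Pi(j_{i'})=0$, $\Pi(j)=1$, and $|\Pi|\le J^{\ell-1}$ on $\{1,\dots,J\}$. The linear function is thus at least $M^{-j}(z_--J^\ell z_+/M)$ on the first jet, and at most $M^{-j}J^\ell z_+/M$ on the second. By the choice of $M$, the two jets have different $\bm X$, which proves the claim.

Measured by cumulative mass in angle, the emissions form a Poisson process of rate $t$ on $[0,\nb]$. The list gives its first $\ell$ points to within $\nb/J$. So $F$ can compute the likelihood ratio of $\cC_\ell$ to within a factor $e^{(r-1)\nb/J}$, except on an event whose probability vanishes as $J\to\infty$. In that limit the error and the AUC tend to those of $\cC_\ell$.

The remaining statements follow from Eqs.~(\ref{eq:G}) and~(\ref{eq:counter}), together with $E(\ell,\kappa)\le E_\PFN$. \hfill$\square$

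The values of $\bm X$ for different lists form disjoint compact sets, so $F$ can be chosen continuous. Smoothing $\Phi$ on thin rings changes the performance arbitrarily little. At $\kappa=1$ the bound is therefore approached by IRC-safe networks.

\section{Proofs of the Remaining Statements}
\label{app:cor}

Equation~(\ref{eq:PFN}) follows from Eqs.~(\ref{eq:G}) and~(\ref{eq:counter}). Combining these with Theorem~\ref{thm:upper} also gives
\begin{equation}
E(\ell,\kappa)\le ck+1+\tfrac12\ln k+K .
\label{eq:master}
\end{equation}

\subsection{Corollary~\ref{cor:sharp}}

Theorem~\ref{thm:lower} gives the lower bound, and equality for $\ell\ge n_*$. For $\ell<n_*$, choose $s=1$, $\ln T=\ln^2L$ and $\delta=1/L$. Since $n_*=O(L^2)$ and $\rho=O(L)$, we have, uniformly in $\ell$,
\begin{equation}
k=\ell\,[1+O(1/\ln L)],\qquad\Delta=O(\ln^2L).
\end{equation}
The first two terms of $K$ are $O(n_*/L)$ and $O(L)$. By Eqs.~(\ref{eq:fixed}) and~(\ref{eq:running}), the last is $O(L\ln^2L)$ at fixed coupling and $O(L\ln\ln L)$ with running coupling. In both cases $K=o(n_*)$. Equation~(\ref{eq:master}) then gives $E(\ell,\kappa)\le c\ell+o(n_*)$.

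\subsection{Corollary~\ref{cor:kappa}}

At fixed coupling $\rho=a\int_0^L\min(y,1/|\kappa|)\,dy$. This lies between one half of $\min(\nb,\,2\nb/(|\kappa|L))$ and that minimum itself.

For the upper bound, choose $\delta=1$, $T=2\ell$ and $s=\lceil(1+2r\rho)/\ell\rceil$. Then
\begin{equation}
s\ell\le\ell+1+2r\rho,\quad k\le\tfrac32s\ell,\quad\Delta\le\ln(16\ell^2).
\end{equation}
Subadditivity gives $S(\Delta/|\kappa|)\le\lceil\Delta\rceil\rho$, so Eq.~(\ref{eq:master}) yields $E=O(\ell+\rho\ln2\ell)$. Also $E\le r\nb$, because a jet of either class has no emissions with probability at least $e^{-r\nb}$.

For the lower bound, use one latent coordinate. At each angle, choose $\Phi$ so that the largest allowed value of $x=z^\kappa\Phi$ is one. The quark mean of $X$ is then $n\ge\rho/e$. Since $0\le x\le1$, convexity gives, for all real $\alpha$,
\begin{equation}
\ln\langle e^{\alpha X}\rangle_t\le tn\,(e^\alpha-1).
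\end{equation}
Cut at $X=n/\chi$, and apply Markov's inequality with $e^\alpha=1/\chi$ for quarks and $e^\alpha=1/(r\chi)$ for gluons. Each mistag rate is at most $e^{-cn/\chi}$, so
\begin{equation}
E(\ell,\kappa)\ge\frac{c\rho}{e\chi}-\ln2 .
\end{equation}
When $\rho$ exceeds a constant depending on $r$, the right side is at least $c\rho/(2e\chi)$. For smaller $\rho$, the sum $\ell+\rho$ is at most a constant times $\ell$. In both cases, combining with $E\ge c\min(\ell,n_*)$ gives the result.

\subsection{Corollary~\ref{cor:DL}}

Choose $s=1$, $T=2\ell^\ell$ and $\delta=1/L$. Then $k=\ell$, $\rho=O(1/L)$ and $\Delta=O(\ln L)$, so $K=O(\ln L/L)$. Theorems~\ref{thm:upper} and~\ref{thm:lower} give the limit.

Letting the counter run past $\nb$ can only help, and the probability that it needs to do so vanishes as $\nb\to\infty$. Without truncation, the AUC is the probability that the $\ell$th point of the gluon process precedes that of the quark process. Merge the two processes. Each point belongs to the gluon independently with probability $r/(1+r)$, and the gluon must own at least $\ell$ of the first $2\ell-1$ points. This gives Eq.~(\ref{eq:AUC}).

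\subsection{Proposition~\ref{prop:linear}}

A linear function of $\bm X$ is a sum of terms $x=z^\kappa\Phi(m)$ with one scalar filter. Its mean is $t\int x\,\omega$ and its variance is $t\int x^2\omega$. Its Fisher ratio is therefore
\begin{equation}
\frac{(r-1)^2}{r+1}\,\frac{\big(\int x\,\omega\big)^2}{\int x^2\omega}.
\end{equation}
For the multiplicity, the second factor is $\nb=aL^2/2$.

At angle $\theta$, the variable $u$ ranges over $[0,y]$, where $y=\ln(\pt\theta/k_0)$ runs from $0$ to $L$. Let $I_\kappa(y)=(1-e^{-\kappa y})/\kappa$. By the Cauchy--Schwarz inequality, the second factor is at most
\begin{align}
a\int_0^L\frac{I_\kappa^2}{I_{2\kappa}}\,dy
&=\frac{2a}{\kappa}\int_0^L\tanh\frac{\kappa y}{2}\,dy\nonumber\\
&=\frac{4a}{\kappa^2}\ln\cosh\frac{\kappa L}{2}.
\end{align}
Equality holds for $\Phi\propto I_\kappa/I_{2\kappa}=2/(1+e^{-\kappa y})$. Dividing by $\nb$ gives Eq.~(\ref{eq:linear}). \hfill$\square$

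\end{document}
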